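\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rema}[teo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Upper, down and two-sided Lorenz attractors\\ for every expansion rate}
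\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barros, Bonatti and Pacifico constructed an open set $\cO_1$ of singular hyperbolic flows with an annular cross-section, and described their dynamics when the return map expands by more than the golden number $\varphi$. We remove this hypothesis. Outside an explicit nowhere dense collision locus, every flow in $\cO_1$ has a robustly transitive upper, down or two-sided Lorenz attractor, and its other chain recurrence classes are finitely many hyperbolic basic sets. The one-sided attractors fill countably many regions, indexed by the double homoclinic parameters of a family of doubling maps, and we find the exact expansion rate at which each region disappears. The number $\varphi$ is optimal for the original picture, and $N\geq2$ chain recurrence classes occur with expansion greater than $\lambda$ if and only if $\lambda^{2^{N-2}}<2$. For $C^2$ flows the physical measure is unique and varies continuously, except on one submanifold of codimension $2$.
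\end{abstract}

\section{Introduction}

The equations of Lorenz \cite{Lo} exhibit a chaotic attractor in which regular orbits accumulate on a zero of the vector field. The geometric models of Afraimovich, Bykov and Shil'nikov \cite{ABS} and of Guckenheimer and Williams \cite{GW} reduce this dynamics to an expanding interval map with one discontinuity. Tucker \cite{Tu} proved that the equations behave like the models. Morales, Pacifico and Pujals \cite{MPP} showed that the underlying structure, singular hyperbolicity, is shared by all robustly transitive singular attractors in dimension $3$.

A geometric Lorenz attractor meets only one of the two components $W^s_+(\sigma)$, $W^s_-(\sigma)$ of $W^s(\sigma)\setminus W^{ss}(\sigma)$, where $\sigma$ is the singularity. Barros, Bonatti and Pacifico \cite{BBP} built a $C^1$ open set $\cO_1$ of vector fields for which the attractor may meet the first component, the second, or both. These fields have an attracting region $U$, with maximal invariant set $\Lambda$, and a cross-section $\Sigma$ which is an annulus. The return map $P$ preserves a stable foliation and induces a map $f$ on the circle $\bS$ of leaves.

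The map $f$ is undefined on a set $C=\{c_+,c_-\}$, where the leaf $c_\pm$ lies in $W^s_\pm(\sigma)$. It sends the arcs $I_1=(c_+,c_-)$ and $I_2=(c_-,c_+)$ onto $\bS\setminus\{q_1\}$ and $\bS\setminus\{q_2\}$ by increasing homeomorphisms. The points $q_1,q_2$ are the first returns of the unstable separatrices of $\sigma$. Throughout, an orbit of $f$ stops when it reaches $C$, and $f(E)$ means $f(E\setminus C)$.

Let $\lambda_X>1$ be the rate at which $P$ expands its unstable cone field, and put $\cO_\lambda=\{X\in\cO_1:\lambda_X>\lambda\}$ for $\lambda\geq1$. The classification in \cite{BBP} concerns $\cO_\varphi$, where $\varphi=\frac{1+\sqrt5}2$. Away from a collision locus, a field in $\cO_\varphi$ has either a \emph{two-sided Lorenz attractor}, meaning that $\Lambda$ is robustly transitive and meets both $W^s_\pm(\sigma)$, or a one-sided Lorenz attractor together with a fake horseshoe, which is a suspended full shift on two symbols. Our goal is to describe all of $\cO_1$ and to find the optimal constants. The description rests on the following notion.

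\begin{defi}\label{d.window}
Write $C=\{c,c'\}$. A \emph{window} at $c$, of \emph{type} $(k,l)$, is a closed arc $J=[a,b]$ with $a<c<b$ such that:
\begin{itemize}
\item[(W1)] $a$ and $b$ are periodic, and their orbits avoid $(a,b)$;
\item[(W2)] $f^k$ is defined on $[a,c)$ and $f^l$ on $(c,b]$, both images lie in $J$, $f^k(a)=a$ and $f^l(b)=b$;
\item[(W3)] the closure $O(J)$ of $\bigcup_{n\ge0}f^n(J)$ does not contain $c'$.
\end{itemize}
Let $g$ be the map equal to $f^k$ on $[a,c)$ and to $f^l$ on $(c,b]$. Put $u=g(c+0)$ and $v=g(c-0)$. The window is \emph{trapping} if $a<u$ and $v<b$, and \emph{colliding} otherwise. It is \emph{upper} if $c=c_+$ and \emph{down} if $c=c_-$.
\end{defi}

Thus the return map over a window is of Lorenz type. The window is colliding when a separatrix of $\sigma$ falls on the stable manifold of a periodic orbit in its boundary.

Two codimension $2$ sets from \cite{BBP} play a special role. The first is $\cH^{1,2}=\cH^{1,2}_+\cup\cH^{1,2}_-$, where $\cH^{1,2}_\pm$ is defined by $q_1=q_2=c_\pm$. The second consists of the \emph{twins}, for which $f$ has fixed points $p_i\in I_i$ with $q_1=p_2$ and $q_2=p_1$. It is called $\cH\mathcal E_1\cap\cH\mathcal E_2$ in \cite{BBP}. We also need the maps of $\RR/\ZZ$ given, for $z=(\alpha,\beta)\in\RR^2/\ZZ^2$, by
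\[
T_z(x)=2x+\alpha\ \text{ on }(0,\tfrac12),\qquad T_z(x)=2x+\beta\ \text{ on }(\tfrac12,1).
\]

\begin{maintheorem}\label{t.A}
Every $X\in\cO_1$ satisfies exactly one of the following.
\begin{enumerate}
\item There is no window. Then $\Lambda$ is transitive and $f$ is conjugate to some $T_z$. If $X\notin\cH^{1,2}$, then $\Lambda$ is a two-sided Lorenz attractor.
\item The windows are all at the same point and form a finite chain $J_0\supset\dots\supset J_r$, $r\geq0$. Each lies in the interior of the preceding one, and only $J_r$ can be colliding.
\item $X$ is a twin. Its windows are $[p_2,p_1]$ and $[p_1,p_2]$, and both are colliding.
\end{enumerate}
In cases 2 and 3, $\Lambda$ is not transitive.
\end{maintheorem}

As in \cite{BBP}, an \emph{attractor} is a chain transitive attracting set. We call it \emph{upper} if it meets $W^s_+(\sigma)$ but not $W^s_-(\sigma)$, and \emph{down} in the opposite case. The windows determine the chain recurrence classes.

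\begin{maintheorem}\label{t.B}
If $X\in\cO_1$ has $n$ trapping windows, then it has exactly $n+1$ chain recurrence classes in $U$. If $n=0$, the only class is $\Lambda$. If $n\ge1$, there are $n$ hyperbolic basic sets and one attractor containing $\sigma$, which is upper or down according to the windows. This attractor is transitive if no window is colliding.
\end{maintheorem}

Remark~\ref{r.colliding} decides transitivity in the remaining case. Let $\cB$ be the union of $\cH^{1,2}$ and the set of fields having a colliding window.

\begin{maintheorem}\label{t.C}
The set $\cB$ is closed and nowhere dense in $\cO_1$. It is exactly the set of fields near which the number of chain recurrence classes is not constant. Near any of its points outside $\cH^{1,2}$, it is contained in at most two codimension $1$ submanifolds, defined by heteroclinic connections. Every $X\notin\cB$ has a unique attractor, which is robustly transitive and is upper, down or two-sided.
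\end{maintheorem}

Next we list the regions with an upper attractor. The down case is symmetric. We call $z=(\alpha,\beta)$ a \emph{centre of type} $(k,l)$ if the $T_z$-orbits of $\beta$ and $\alpha$ reach $0$ after $k-1$ and $l-1$ steps respectively, without meeting $\{0,\frac12\}$ earlier. These two finite orbits and $\frac12$ form a set $Z_z$, which cuts the circle into a Markov partition for $T_z$. Let $M_z$ be its transition matrix.

\begin{maintheorem}\label{t.D}
The fields in $\cO_1$ having a trapping upper window form a disjoint union of open sets $\cL_z$, one for each centre $z$. For every $k,l\ge1$, the set of centres of type $(k,l)$ is finite and nonempty. If $z$ has type $(k,l)$, then:
\begin{enumerate}
\item for $X\in\cL_z$, the window $J_0$ has type $(k,l)$, and one of the basic sets is a horseshoe on which $P$ is conjugate to the subshift of matrix $M_z$, whose entropy is $\log 2$;
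\item $\cL_z\cap\cO_\lambda\ne\emptyset$ if and only if $\lambda^{-k}+\lambda^{-l}>1$.
\end{enumerate}
\end{maintheorem}

For $\lambda=\varphi$ this inequality allows only the type $(1,1)$, that is, $z=(0,0)$. We recover the region $\cL^+$ of \cite{BBP} and its fake horseshoe. Smaller rates behave as follows.

\begin{maintheorem}\label{t.E}
\begin{enumerate}
\item For $N\ge2$, some field in $\cO_\lambda$ has exactly $N$ chain recurrence classes in $U$ if and only if $\lambda^{2^{N-2}}<2$. In particular, all fields in $\cO_\lambda$ have at most two classes if and only if $\lambda\ge\sqrt2$.
\item The centres whose region meets $\cO_{\sqrt2}$ are
\[
(0,0),\ (0,\tfrac23),\ (\tfrac13,0),\ (0,\tfrac25),\ (0,\tfrac47),\ (0,\tfrac67),\ (\tfrac35,0),\ (\tfrac37,0),\ (\tfrac17,0).
\]
\item The golden number is optimal in \cite{BBP}. For every $\lambda<\varphi$, there is a nonempty open subset of $\cO_\lambda$ on which $q_2\in I_2$, the attractor is upper and transitive, and the other class is not topologically equivalent to a suspended fake horseshoe.
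\end{enumerate}
\end{maintheorem}

For comparison, in $\cO_\varphi$ the condition $q_2\in I_2$ forces a two-sided attractor \cite[Section 5]{BBP}. Question 1 of \cite{BBP} asks whether the physical measure varies continuously when the attractor collides with the horseshoe along a single heteroclinic connection. Our last result gives a positive answer and locates all the discontinuities.

\begin{maintheorem}\label{t.F}
A $C^2$ field $X\in\cO_1$ which is not a twin has a unique physical measure $\nu_X$ in $U$, and its basin has full volume in $U$. The map $X\mapsto\nu_X$ is continuous from the $C^2$ topology to the weak$^*$ topology. A $C^2$ twin has exactly two ergodic physical measures, and this map has no limit there.
\end{maintheorem}

Several ingredients come from earlier work. Inside a window, the relation between renormalization, completely invariant sets and the nonwandering set belongs to the theory of expanding Lorenz maps; see Glendinning and Sparrow \cite{GS}, Ding \cite{Di}, and Cholewa and Oprocha \cite{CO}. We prove the form that we need. The thresholds $2^{1/2^n}$ for symmetric Lorenz maps go back to Parry \cite{Pa2}, and Lemma~\ref{l.measure} adapts the constant slope construction of \cite{Pa1,MT}. Joining two unstable segments at a cusp is an idea of \cite{BBP}. Crovisier and Yang \cite{CY} proved robust transitivity of singular hyperbolic attractors on an open dense set of vector fields; Theorem~\ref{t.C} gives such a set explicitly in $\cO_1$. Ara\'ujo \cite{Ar2} bounded the number of ergodic physical measures in terms of the number of Lorenz-like singularities, and the continuity in Theorem~\ref{t.F} follows from uniqueness by his theorem in \cite{Ar1}. The main new step is Proposition~\ref{p.gaps}, which shows that every obstruction to transitivity on the circle is a window around just one of the two discontinuities.

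Section~\ref{s.prelim} collects the background, and Section~\ref{s.circle} studies the map $f$. Section~\ref{s.classes} proves Theorem~\ref{t.A}, apart from robustness, and Theorem~\ref{t.B}. Section~\ref{s.collisions} proves robustness and Theorem~\ref{t.C}. Theorems~\ref{t.D} and~\ref{t.E} are proved in Section~\ref{s.regions}, and Theorem~\ref{t.F} in Section~\ref{s.physical}.

\section{Preliminaries}\label{s.prelim}

\subsection{The open set $\cO_1$}

The set $\cO_1$ is defined by items 1--10 of \cite[Section 3]{BBP}. Let $\pi\colon\Sigma\to\bS$ be the projection along the stable foliation $\cF^s$. A point of $\Sigma$ lies \emph{over} its projection. We also write $q_i$ for the first point of the $i$-th separatrix in $\Sigma$. We use the following facts from \cite[Sections 3, 4.1 and 4.2]{BBP}.

\begin{itemize}
\item[(P1)] $\Lambda$ is singular hyperbolic, and $\sigma$ is its only singularity. Every regular orbit crosses $\Sigma$. An orbit in $\Lambda\setminus W^u(\sigma)$ does so infinitely often in the past.
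\item[(P2)] $P$ is injective and uniformly contracts the leaves. If $p\in\pi^{-1}(I_i)$ tends to $\pi^{-1}(C)$, then $P(p)\to q_i$.
\item[(P3)] $P$ preserves an oriented cone field $\cC^u$ transverse to $\cF^s$, and expands its vectors by at least $\lambda_X$. Each point of $\Lambda\cap\Sigma$ lies on a circle in $\Lambda\cap\Sigma$ which is tangent to $\cC^u$ and meets every leaf once.
\item[(P4)] $W^s(\sigma)$ is dense in $U$. The chain recurrence class $\Lambda_\sigma$ of $\sigma$ is the only quasi-attractor in $U$.
\end{itemize}

We identify the leaf spaces of nearby fields with a fixed transverse circle. Then $c_\pm$, $q_i$ and the two branches of $f$, extended to the closed arcs $\overline{I_i}$, depend continuously on $X$.

\subsection{Lengths of arcs}

For a nondegenerate arc $E\subset\bS$, let $|E|$ be the supremum of the lengths of the piecewise $C^1$ curves in $\Lambda\cap\Sigma$ which are tangent to $\cC^u$ and project homeomorphically onto $\interior E$. Put $|\emptyset|=0$.

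\begin{itemize}
\item[(L1)] These lengths are positive, bounded and monotone under inclusion. If a point cuts $E$ into $E'$ and $E''$, then $|E|\le|E'|+|E''|$.
\item[(L2)] If $E\cap C=\emptyset$, then $|f(E)|\ge\lambda_X|E|$.
\item[(L3)] If $E',E''$ are disjoint arcs at the two ends of $I_i$, then
$|f(E')\cup\{q_i\}\cup f(E'')|\ge\lambda_X(|E'|+|E''|)$.
\item[(L4)] Given $M$, we have $|f(E)|\ge M|E|$ for all arcs $E\subset\bS\setminus C$ close enough to $C$, uniformly in a neighbourhood of $X$.
\end{itemize}

Monotonicity holds because a curve can be prolonged along the circles in (P3). In (L3), the images of curves over $E'$ and $E''$ end at the same point $q_i\in\Sigma$, so they form a single curve. Property (L4) follows from the expansion of area along $E^{cu}$, since the return time tends to infinity near $C$. The other assertions are immediate from (P3). By (L1) and (L2), \emph{every open arc has infinitely many iterates meeting $C$}.

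\subsection{Chain recurrence}

We use two facts from Conley's theory \cite{Co}.
\begin{itemize}
\item[(C1)] For a chain recurrence class $H$, let $\widehat H$ be the set of points joined to $H$ by $\varepsilon$-pseudo-orbits for every $\varepsilon>0$. It is closed, and it contains a point if and only if it contains its $\omega$-limit set.
\item[(C2)] Suppose that a compact invariant set $R\subset\Lambda$ has a compact neighbourhood in $\Lambda$ containing no forward orbit other than those in $R$. Then $R$ is a repeller in $\Lambda$, and it contains every class that it meets.
\end{itemize}
A class in $\Lambda$ which does not contain $\sigma$ is hyperbolic \cite{MPP}. By the shadowing lemma it is a basic set, possibly a single periodic orbit.

\section{The one-dimensional dynamics: windows and gaps}\label{s.circle}

This section uses only (L1)--(L3). It therefore also applies, with the usual length, to $T_z$ and to the maps built in Section~\ref{s.regions}. The hypotheses are unchanged if we exchange $c_+$ and $c_-$ or reverse the orientation, and we use these symmetries freely.

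\subsection{The return map to a window}

The \emph{core} of a window $J$ is $J^*=[u,v]$.

\begin{lema}\label{l.window}
Let $J=[a,b]$ be a window at $c$, of type $(k,l)$.
\begin{enumerate}
\item[(a)] The arcs $f^j([a,c))$, $0<j<k$, and $f^j((c,b])$, $0<j<l$, avoid $(a,b)$. Hence their closures avoid $C$, and $g$ is the first return map on $(a,b)$.
\item[(b)] $g(x)>x$ on $(a,c)$ and $g(x)<x$ on $(c,b)$. Moreover $u<c<v$ and $q_1,q_2\notin C$.
\item[(c)] $\lambda_X^{-k}+\lambda_X^{-l}\ge1$.
\item[(d)] $g(J^*)\subset J^*$, and $J^*\setminus g(J^*)$ is finite. Every compact subset of $(a,b)$ is sent into $J^*$ by an iterate of $g$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Suppose that $E=f^j((c,b])$ meets $(a,b)$. It does not contain $c$, and its right endpoint is outside $(a,b)$, so $b\in E$. If $b=f^j(b)$, then $E\subset(c,b]$, contrary to (L2). Otherwise $b=f^j(x)$ with $x\in(c,b)$. Then $f^{l-j}(b)=g(x)\in(a,b)$, contrary to (W1). The other side is symmetric.

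(b) For $c\le x<b$, the arc $g((x,b))$ is longer than $(x,b)$ and has the same right endpoint. This and the symmetric observation give the inequalities. Since $q_i\in O(J)$, we have $q_i\ne c'$. If $q_i=c$, then (a) shows that the corresponding return time is $1$, so $u=c$ or $v=c$, which is false.

(c) We have $|J|\le|[a,c)|+|(c,b]|\le(\lambda_X^{-k}+\lambda_X^{-l})|J|$.

(d) We have $g(J^*)=[g(u),v)\cup(u,g(v)]\subset J^*$. If $g(v)<g(u)$, then $g$ is injective on $J^*$, so $g^n$ has at most $n+1$ intervals of continuity there. One of them would have an image of length at least $\lambda_X^n|J^*|/(n+1)$, which is impossible for large $n$. Hence $g(J^*)\supset(u,v)$. Finally, by (b), points of $(a,b)\setminus J^*$ move monotonically towards $J^*$ and cannot jump over it.
\end{proof}

\begin{lema}\label{l.nested}
Of two distinct windows at the same point, one lies in the interior of the other. If $J'\subset\interior J$, with types $(k',l')$ and $(k,l)$, then $J$ is trapping and $k',l'\ge k+l$.
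\end{lema}

\begin{proof}
Write $J=[a,b]$ and $J'=[a',b']$. By symmetry we may assume $b'<b$. If $g$ is the return map of $J$, then $a<g(b')<b'$. Condition (W1) for $J'$ gives $g(b')\le a'$, so $a<a'$.

The points $a',b'$ are periodic for $g$ and lie in $(a,b)$. By Lemma~\ref{l.window}(b), their $g$-orbits visit both sides of $c$. Therefore $k',l'\ge k+l$.

If $u=a$, the orbit of $f(c+0)$ never meets $(a,b)$, by Lemma~\ref{l.window}(a) and (W1). But this orbit meets $J'$. So $u>a$, and likewise $v<b$.
\end{proof}

By Lemmas~\ref{l.window}(c) and~\ref{l.nested}, there are finitely many windows.

\subsection{A measure with Jacobian $2$}

\begin{lema}\label{l.measure}
Let $y\in\bS$ lie outside the orbits of $q_1$ and $q_2$. There is a nonatomic probability $m$, supported in the closure of $\bigcup_nf^{-n}(y)$, such that $m(f(E))=2m(E)$ for every arc $E\subset\bS\setminus C$. Its support $K$ is perfect and satisfies $f^{-1}(K)=K\setminus C$.
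\end{lema}

\begin{proof}
Every point in the backward orbit of $y$ has two preimages. Hence
$m_n=2^{-n}\sum_{f^n(x)=y}\delta_x$ is a probability, and $m_n(f(E))=2m_{n+1}(E)$. Let $m$ be a weak$^*$ accumulation point of the Ces\`aro averages of the $m_n$.

Fix $N$. Every point has an open neighbourhood consisting of the point and two arcs on which $f^N$ is defined and injective. This neighbourhood has $m_n$-measure at most $3\cdot2^{-N}$ for $n\ge N$. So $m$ has no atoms, and the relation passes to the limit. The last assertion follows because $f$ is a local homeomorphism off $C$.
\end{proof}

Both $I_1$ and $I_2$ have measure $\frac12$. Define
\begin{equation}\label{e.h}
h(x)=m([c_+,x])\in\RR/\ZZ,\qquad z=(h(q_1),h(q_2)).
\end{equation}
Then $h(f(x))=2h(x)+h(q_i)$ for $x\in I_i$. Thus $h\circ f=T_z\circ h$ wherever $h\notin\{0,\frac12\}$.

\subsection{Gaps of invariant sets}

A \emph{gap} of a closed set $K\subset\bS$ is a component of its complement.

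\begin{prop}\label{p.gaps}
Let $K\ne\bS$ be an infinite closed set with $f^{-1}(K)=K\setminus C$. Assume that none of $c_+,c_-,q_1,q_2$ is an isolated point of $K$. Then there is a window $J$ such that:
\begin{itemize}
\item $\interior J$ is a gap of $K$;
\item every gap is sent into $O(J)$ by some iterate of $f$;
\item the orbit of every point outside $K$ meets $C\cup\interior J$.
\end{itemize}
If $q_1,q_2\notin K$, then $J$ is trapping.
\end{prop}

\begin{proof}
Each $K\cap I_i$ is infinite, because $f(I_i)=\bS\setminus\{q_i\}$. So no gap has both points of $C$ in its closure. Since $c_\pm$ is not isolated in $K$, at most one gap has $c_\pm$ in its closure. Call it $G_\pm$, and put $G_\pm=\emptyset$ if there is none. Any other gap is mapped homeomorphically onto a gap. By (L2), every gap is therefore carried onto $G_+$ or $G_-$ after finitely many such steps. In particular $|G_+|+|G_-|>0$.

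Put $G^i_\pm=G_\pm\cap I_i$. Let $Q_i$ be $f(G^i_+)\cup f(G^i_-)$, with $q_i$ added if both sets are nonempty. When both are nonempty, $q_i\notin K$, since it would otherwise be isolated. When one is empty, $K$ accumulates on that end of $I_i$, so $q_i\in K$. Hence $Q_i$ is either a gap or empty. By (L2) and (L3),
\begin{equation}\label{e.Q}
|Q_i|\ge\lambda_X(|G^i_+|+|G^i_-|),\qquad\text{so}\qquad |Q_1|+|Q_2|\ge\lambda_X(|G_+|+|G_-|).
\end{equation}
A nonempty $Q_i$ is no longer than the first of $G_+,G_-$ onto which it is carried. So \eqref{e.Q} shows that neither $Q_i$ is empty, and that $Q_1$ and $Q_2$ arrive at the same one of these gaps. Say that they arrive at $G_+$, after $l-1$ and $k-1$ steps respectively.

Then $|G_+|\ge\lambda_X|G_+^i|$ for $i=1,2$, so $G_+$ lies in neither $I_i$. Thus $G_+=(a,b)$ with $a<c_+<b$. The right endpoint of $Q_1$ is $f(b)$, and the left endpoint of $Q_2$ is $f(a)$. This gives $f^l(b)=b$ and $f^k(a)=a$, and (W2) follows. Condition (W1) holds because $a,b\in K$. Condition (W3) holds because $c_-$ is in the closure neither of $G_+$ nor of the intermediate gaps.

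So $J=[a,b]$ is a window. The three assertions follow from $f(G_-)\subset Q_1\cup Q_2$. If $q_1,q_2\notin K$, then $q_i\in Q_i$, so $u,v\in G_+$.
\end{proof}

\begin{prop}\label{p.exists}
Let $V\ne\emptyset$ be an open set with $f(V)\subset V$ which is not dense. Then there is a window $J$, at a point $c\in V$, such that every arc in $V$ is sent into $O(J)$ by some iterate. The component of $V$ containing $c$ lies in $J$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l.measure} with $y\notin\overline V$. The support of $m$ is disjoint from $V$, and Proposition~\ref{p.gaps} applies to it. Every arc in $V$ lies in a gap. Its iterates meet $C$ infinitely often and eventually lie in $O(J)$, so $c\in V$.
\end{proof}

\subsection{Twins}

\begin{prop}\label{p.twins}
The following are equivalent:
\begin{enumerate}
\item[(i)] there are two open arcs with disjoint forward orbits;
\item[(ii)] there are both an upper and a down window;
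\item[(iii)] $X$ is a twin.
\end{enumerate}
In this case the only windows are $[p_2,p_1]$ and $[p_1,p_2]$, and both are colliding.
\end{prop}

\begin{proof}
Applying Proposition~\ref{p.exists} to each of the two orbits shows that (i) implies (ii). For a twin, $[p_2,p_1]$ and $[p_1,p_2]$ are invariant and are colliding windows, so (iii) implies (i).

Assume (ii). Let $J,J'$ be an upper and a down window, and put $O=O(J)$, $O'=O(J')$. These are finite unions of closed arcs. Their interiors are disjoint, since the iterates of a common arc would never meet $C$.

Suppose that $O\cup O'\ne\bS$. Proposition~\ref{p.exists}, applied to $\interior O\cup\interior O'$, gives a window $J''$ such that all large iterates of $\interior J$ and $\interior J'$ lie in $O(J'')$. Some of these iterates contain $c_+$ and others contain $c_-$, which contradicts (W3). Hence $O\cup O'=\bS$.

The common boundary $Z=O\cap O'$ is finite, has at least two points and avoids $C$. We have $f(Z)\subset Z$. Since $f$ preserves $\interior O$ and $\interior O'$, we also have $f^{-1}(Z)\subset Z$. Therefore
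\[
\#Z\ \ge\ \#f^{-1}(Z)=\#(Z\setminus\{q_1\})+\#(Z\setminus\{q_2\})\ \ge\ 2\#Z-2.
\]
So $\#Z=2$ and $q_1,q_2\in Z$. Thus $O=[p_2,p_1]$ with $p_i\in I_i$. Both endpoints are fixed, because $f$ preserves the orientation. As $q_i\notin f(I_i)$, we get $q_1=p_2$ and $q_2=p_1$. This is (iii).

By Lemma~\ref{l.nested}, any other upper window of a twin would contain $[p_2,p_1]$ in its interior. It would then contain a subarc of $[p_1,p_2]$, whose iterates reach $c_-$, contrary to (W3). The down case is symmetric.
\end{proof}

\subsection{The innermost window}

\begin{lema}\label{l.innermost}
Let $J$ be a trapping window which contains no other window. For every open arc $E\subset J^*$, the set $V=\bigcup_{n\ge0}g^n(E)$ contains all but finitely many points of $J^*$.
\end{lema}

\begin{proof}
The set $V$ is open, lies in $J^*$ and contains $c$. Let $B$ be the open set of points of $J$ whose $g$-orbit meets $V$. The fixed points $a,b$ are not in $B$. For $x\ne c$, we have $x\in B$ if and only if $g(x)\in B$.

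Let $(a',b')$ be the component of $B$ containing $c$. Every other component is mapped by $g$ onto a component, and so is eventually carried onto $(a',b')$. The arc $g((c,b'))$ lies in a component whose right endpoint is $g(b')$. Hence some iterate of $g$ is defined on $(c,b']$, sends it into $[a',b']$ and fixes $b'$. The same holds on the left. The orbits of $a',b'$ avoid $B$, so $[a',b']$ is a window. It must equal $J$.

Thus $J^*\subset B$. By compactness, $g^n(J^*)\subset V$ for some $n$, and Lemma~\ref{l.window}(d) concludes.
\end{proof}

\section{Topological dynamics: the attractor and the other classes}\label{s.classes}

\subsection{Transitivity}

For a closed set $A\subset\bS$, let $\Lambda_A$ consist of $\sigma$ and the orbits of $\Lambda$ which cross $\Sigma$ only over $A$. It is compact and invariant.

\begin{lema}\label{l.lift}
Let $A$ be the circle or a finite union of nondegenerate closed arcs. Assume that $f(A)\subset A$, that $A\setminus f(A)$ is finite, and that $\interior A$ contains a point $c\in C$. Then $W^u(\sigma)\subset\Lambda_A$ and $\pi(\Lambda_A\cap\Sigma)=A$. Moreover, $\Lambda_A$ is transitive if and only if every open arc in $A$ has a dense orbit in $A$.
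\end{lema}

\begin{proof}
Both $q_i$ belong to $A$, which gives the first claim. All but countably many $x\in A$ have an infinite backward orbit $(x_{-n})$ in $A$. The point $\bigcap_nP^n(\pi^{-1}(x_{-n}))$ then belongs to $\Lambda_A$, and compactness gives the second claim. A dense forward orbit in $\Lambda_A$ passes over any given open arc in $A$, so the condition on arcs is necessary for transitivity.

For sufficiency, let $W\subset\Sigma$ be open and contain a point $p\in\Lambda_A$. We claim that $W\supset P^n(\pi^{-1}(E))$ for some open arc $E\subset A$ on which $f^n$ is defined. If $p$ has infinitely many preimages, take $E$ small and adjacent to $\pi(P^{-n}(p))$, with $n$ large, and use the contraction of leaves. Otherwise $p=P^{n-1}(q_i)$, and by (P2) we may take $E$ small and adjacent to $c$.

Let $W'$ be a second such set, with arc $E'$. Some subarc of $E$ is sent into $E'$ by an iterate $f^j$ with $j\ge n$. The orbit of a point of $\Lambda_A$ over this subarc visits $W$ and then $W'$. Baire's theorem now gives a dense forward orbit.
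\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}, except for robustness]
The three alternatives follow from Lemma~\ref{l.nested}, the finiteness of the set of windows, and Proposition~\ref{p.twins}. By (W3) and Proposition~\ref{p.exists}, every open arc has a dense orbit if and only if there is no window. By Lemma~\ref{l.lift} with $A=\bS$, this is equivalent to the transitivity of $\Lambda$.

If there is no window, the measure of Lemma~\ref{l.measure} has full support by Proposition~\ref{p.gaps}. The map $h$ in \eqref{e.h} is then a conjugacy to $T_z$. Finally, $\Lambda$ always meets both $W^s_\pm(\sigma)$, since $\pi(\Lambda\cap\Sigma)=\bS$.
\end{proof}

\subsection{The repeller of a trapping window}

Let $J$ be a trapping window. Let $K(J)$ be the set of points whose orbit meets neither $C$ nor $\interior J$. Let $A(J)$ be the closure of $\bigcup_nf^n(J^*)$. By Lemma~\ref{l.window}, $A(J)$ satisfies the hypotheses of Lemma~\ref{l.lift} and is disjoint from $K(J)$.

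\begin{lema}\label{l.repeller}
The set $K(J)$ is compact, contains $\partial J$, avoids $q_1,q_2$, and satisfies $f^{-1}(K(J))=K(J)$. Every compact set disjoint from $K(J)$ is sent into $A(J)$ by an iterate of $f$. The union $R(J)$ of the orbits of $\Lambda$ which cross $\Sigma$ over $K(J)$ is a repeller in $\Lambda$ not containing $\sigma$.
\end{lema}

\begin{proof}
The orbits of $q_1$ and $q_2$ reach $\{u,v\}\subset\interior J$ without meeting $C$ earlier. So the points close to $c'$, other than $c'$ itself, enter a fixed compact subset of $\interior J$ in bounded time. It follows that the complement of $K(J)$ is open. With Lemma~\ref{l.window}(d), it also follows that each of its points has a neighbourhood which is eventually sent into $A(J)$. The invariance of $K(J)$ holds because $g(\interior J)\subset\interior J$.

The orbits in $R(J)$ cross $\Sigma$ only over $K(J)$, with bounded return times in both directions. So $R(J)$ is compact and avoids $\sigma$. The $\omega$-limit set of any other point of $\Lambda$ meets the compact set $\{\sigma\}\cup\pi^{-1}(J^*)$, which is disjoint from $R(J)$. Hence (C2) applies.
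\end{proof}

\subsection{Proof of Theorem~\ref{t.B}}

Let $J_0\supset\dots\supset J_{n-1}$ be the trapping windows. Over the orbit of the right endpoint of $J_j$ there is a periodic orbit of $X$. Let $H_j$ be its class. That periodic orbit lies in $R(J_j)$, and not in $R(J_i)$ for $i<j$. By (C2), the classes $H_0,\dots,H_{n-1},\Lambda_\sigma$ are distinct.

Conversely, let $H\ne\Lambda_\sigma$ be a class. By (P4), pseudo-orbits lead from $H$ to $\sigma$, so $\sigma\notin\widehat H$. By (C1), $\widehat H$ avoids $W^s(\sigma)\cup W^u(\sigma)$, and $\widehat H\cap\Sigma$ is a union of leaves. Its projection $K$ is thus a nonempty compact set which avoids $c_\pm,q_1,q_2$ and satisfies $f^{-1}(K)=K$. It is infinite, since each of its points has two preimages. Proposition~\ref{p.gaps} gives a trapping window $J$ with $K=K(J)$.

This window determines $K$, hence $\widehat H$, hence $H$. So there are at most $n$ classes other than $\Lambda_\sigma$, and they are exactly the basic sets $H_j$. Being an isolated quasi-attractor, $\Lambda_\sigma$ is an attractor.

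A compact invariant set which meets only one class is contained in that class, since its $\alpha$- and $\omega$-limit sets are. This gives $\Lambda=\Lambda_\sigma$ if $n=0$. If $n\ge1$, it gives
\begin{equation}\label{e.H0}
R(J_0)=H_0.
\end{equation}

Assume $n\ge1$, and put $J=J_{n-1}$ and $A=A(J)$. The set $\Lambda_A$ avoids $R(J)$, which contains all the $H_j$. So $\Lambda_A\subset\Lambda_\sigma$. The compact set $\pi(\Lambda_\sigma\cap\Sigma)$ avoids $K(J)$, so some iterate sends it into $A$. By (P1), every orbit in $\Lambda_\sigma\setminus W^u(\sigma)$ then crosses $\Sigma$ only over $A$. Thus $\Lambda_\sigma=\Lambda_A$.

Since $c\in A$ and $c'\notin A$, the attractor is upper or down according to $J$. If no window is colliding, $J$ contains no other window. Lemmas~\ref{l.innermost} and~\ref{l.lift} then show that the attractor is transitive. \qed

\begin{rema}\label{r.colliding}
Suppose that $J=J_{n-1}$ contains a colliding window $J'$. Then the attractor is transitive if and only if $(J')^*=J'$ and $J^*\subset O(J')$. Indeed, the endpoints of $J'$ are periodic, so $J'\subset J^*$. The orbit of $(J')^*$ lies in $O(J')$ and avoids $\interior J'\setminus(J')^*$, so both conditions are necessary by Lemma~\ref{l.lift}. If they hold, both branches of the return map to $J'$ are onto. The orbit of any subarc of $J'$ is then dense in $J'$, and hence in $A(J)$.
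\end{rema}

\section{Collisions}\label{s.collisions}

\subsection{Limits of windows}

\begin{lema}\label{l.limit}
Let $X_n\to X$ in $\cO_1$, and let $J_n$ be an upper window of $X_n$. Along a subsequence the type $(k,l)$ is constant, and one of the following holds: $J_n$ converges to a window of $X$ of that type, or $k=l=1$ and $X\in\cH^{1,2}_-$.
\end{lema}

\begin{proof}
The rates $\lambda_{X_n}$ stay away from $1$, so the types are bounded by Lemma~\ref{l.window}(c). We may assume that the type and the branches used by the return map are constant, and that the endpoints converge to $a\le c_+\le b$. Here $a$ and $b$ may equal $c_-$. In the limit, $f^k$ is defined on $(a,c_+)$ and $f^l$ on $(c_+,b)$. The images lie in $(a,b)$, and $a$ and $b$ are fixed as one-sided limits. The intermediate images avoid $(a,b)$.

The arcs $J_n$ cannot shrink to $c_+$. Otherwise (L4) with $M=3$ would give $|J_n|\le\frac23|J_n|$. Nor can just one half vanish, since the other would then be mapped into itself. So $a<c_+<b$. Let $V$ be the union of $(a,b)$ and the intermediate images. It is a finite union of open arcs, and $f(V)\subset V$.

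Suppose that $V$ is not dense, and let $J'$ be given by Proposition~\ref{p.exists}. Infinitely many iterates of $(a,b)$ contain $c_+$, so $J'$ is upper and contains $(a,b)$. Hence $\overline V\subset O(J')$, and $c_-\notin\overline V$. The closures of the intermediate images therefore avoid $C$, and $[a,b]$ is a window.

Suppose that $V$ is dense, and take any $m$ from Lemma~\ref{l.measure}. Then $m(V)=1$, so $m((a,b))>0$. Also $m((a,b))\le(2^{-k}+2^{-l})\,m((a,b))$. This forces $k=l=1$. So $V=(a,b)$ and $a=b=c_-$. The endpoint conditions now read $q_1=q_2=c_-$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.C} and of robustness in Theorem~\ref{t.A}}

The endpoints of a window $J$ of $X$ come from hyperbolic periodic orbits. They have continuations $a_Y,b_Y$ for $Y$ near $X$. By Lemma~\ref{l.window}(a), the limits $u_Y,v_Y$ are also defined and continuous, and every condition in Definition~\ref{d.window} persists except possibly the inclusion of the images. Hence $[a_Y,b_Y]$ is a window if and only if
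\begin{equation}\label{e.ineq}
a_Y\le u_Y\quad\text{and}\quad v_Y\le b_Y,
\end{equation}
and it is trapping if and only if both inequalities are strict.

If $X\notin\cH^{1,2}$, Lemma~\ref{l.limit} and its down version show that every window of every nearby field is such a continuation. In particular, if $X$ has no window, neither do the nearby fields. This finishes the proof of Theorem~\ref{t.A}.

It also shows that $\cB$ is closed, and that the number of trapping windows is locally constant outside $\cB$. With Theorems~\ref{t.A} and~\ref{t.B}, this gives the last assertion of Theorem~\ref{t.C}.

Let $X\in\cB\setminus\cH^{1,2}$. It has just one colliding window, unless it is a twin. For a twin, the two windows give the same two equalities in \eqref{e.ineq}. Each equality says that a given compact piece of a separatrix of $\sigma$ ends on the local stable manifold of a periodic orbit. As in \cite[Section 4.4]{BBP}, this defines a codimension $1$ submanifold. A small perturbation in a flow box around that separatrix pushes it to either side of the stable manifold, without affecting the other connection. So near $X$ the set $\cB$ lies in at most two such submanifolds. Since $\cH^{1,2}$ has codimension $2$, the set $\cB$ is nowhere dense.

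The same perturbations turn a colliding window into a trapping one, while the trapping windows persist. They therefore increase the number of classes. Finally, a field in $\cH^{1,2}$ has no window, by Lemma~\ref{l.window}(b). It is approximated by fields with a trapping window of type $(1,1)$; this is proved in \cite[Section 6.2]{BBP}, using only the unbounded expansion (L4). So the number of classes is not locally constant at any point of $\cB$. \qed

\section{The regions $\cL_z$ and the optimal rates}\label{s.regions}

\subsection{The centre of a vector field}

\begin{lema}\label{l.centre}
For a centre $z$, the matrix $M_z$ is irreducible and has spectral radius $2$. The centre is determined by the cyclic order of $Z_z$, with $0,\frac12,\alpha,\beta$ marked, and by the action of $T_z$ on this set. Each type has finitely many centres, and at least one.
\end{lema}

\begin{proof}
A window of $T_z$ would have type $(1,1)$, by Lemma~\ref{l.window}(c). Since the slope is $2$, both branches would be onto, and $\alpha$ would be a fixed endpoint of the window. This is impossible, because the orbit of $\alpha$ reaches $0$. By Proposition~\ref{p.exists}, every arc has a dense orbit, so $M_z$ is irreducible.

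The lengths of the Markov arcs form a positive eigenvector with eigenvalue $2$. By the Perron--Frobenius theorem, $M_z$ determines these lengths. So the combinatorial data determine $z$, and there are finitely many possibilities for each type. Finally, $z=\big(\frac1{2^l-1},-\frac1{2^k-1}\big)$ is a centre of type $(k,l)$. Indeed, $T_z^j(\alpha)=(2^{j+1}-1)\alpha$ lies in $(0,\frac12)$ for $j\le l-2$ and equals $0$ for $j=l-1$, and similarly for $\beta$.
\end{proof}

Assume that the outermost window $J_0=[a,b]$ of $X$ is upper and trapping, of type $(k,l)$. Put $K=K(J_0)$, and apply Lemma~\ref{l.measure} with $y=b$. Then $\supp m\subset K$. The window which Proposition~\ref{p.gaps} associates with $\supp m$ is upper, since $X$ is not a twin. It contains $J_0$, so it equals $J_0$. The same proposition then gives $\supp m=K$.

Thus the map $h$ in \eqref{e.h} collapses exactly the closures of the gaps of $K$, and these closures are pairwise disjoint. In the notation of the proof of Proposition~\ref{p.gaps}, consider the finite family of gaps
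\begin{equation}\label{e.family}
G_+,\qquad G_-,\qquad f^j(Q_1)\quad(0\le j\le l-2),\qquad f^j(Q_2)\quad(0\le j\le k-2).
\end{equation}
The last two groups contain neither $G_+$ nor $G_-$, and $f^{l-1}(Q_1)=f^{k-1}(Q_2)=G_+$. So $z=(h(q_1),h(q_2))$ is a centre of type $(k,l)$, and $h$ sends the family \eqref{e.family} onto $Z_z$. By Lemma~\ref{l.centre}, $z$ depends only on the combinatorics of this family, and not on $m$. We define $\cL_z$ to be the set of fields with centre $z$.

The closed arcs complementary to \eqref{e.family} form a Markov partition with matrix $M_z$. The set $K$ consists of the points whose orbit stays in these arcs. By (L2), $f|_K$ is conjugate to the one-sided subshift of matrix $M_z$. By (P2), $P$ restricted to $R(J_0)\cap\Sigma$ is the inverse limit of $f|_K$. With \eqref{e.H0} and Lemma~\ref{l.centre}, this proves item 1 of Theorem~\ref{t.D}.

By Section~\ref{s.collisions}, the continuation of $J_0$ is the outermost window of every nearby field. The endpoints of the gaps \eqref{e.family} are preimages of $a$ and $b$ along fixed branches, so the combinatorics persists. Hence $\cL_z$ is open.

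\subsection{Building vector fields}

Fix an irrational $\theta\in(0,1)$. Consider a circle map $f$ with two branches as in the introduction. We call it \emph{smooth of Lorenz type} if its branches are $C^\infty$ and
$f(c\pm t)=f(c\pm0)\pm t^\theta$ for $c\in C$ and small $t>0$.

\begin{lema}\label{l.realize}
If $f$ is smooth of Lorenz type and $\inf f'>\lambda\geq1$, then $f$ is the quotient map of a $C^\infty$ field in $\cO_\lambda$.
\end{lema}

\begin{proof}
We specify the choices in the construction of \cite[Sections 3.3 and 7.3]{BBP}. Take a planar flow on a disc with two holes, entering through the outer circle and leaving through the inner ones. It has a single zero, a linear saddle with eigenvalues $1,-\theta$, which sends one unstable separatrix to each inner circle. Take its product with $\dot y=-\kappa y$, $|y|\le1$, where $\kappa>2$ and $1,\theta,\kappa$ are rationally independent. The singularity is Lorenz-like and nonresonant.

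The boundary circles give the annuli $\Sigma=\bS\times[-1,1]$, $D^1$ and $D^2$. We give $\Sigma$ the flat metric. The transition from $I_i\times[-1,1]$ to $D^i$ has the form $(x,y)\mapsto(\phi_i(x),\psi(x)y)$. Parametrize the circles near the separatrices by transporting the linear coordinates of the saddle. Then
\[
\phi_i(c\pm t)=\text{const}\pm t^\theta,\qquad \psi(c\pm t)=O(t^\kappa),\qquad \psi'(c\pm t)=O(t^{\kappa-1}).
\]
So $f\circ\phi_i^{-1}$ extends to a smooth circle diffeomorphism $h_i$. Close the flow with two tubes from $D^i$ to $\Sigma$ which preserve the $y$-direction and have transition maps $(x,y)\mapsto(h_i(x),(-1)^i/2+\varepsilon y)$. Items 1--7 of the definition of $\cO_1$ hold, and
\[
P(x,y)=\big(f(x),\ (-1)^i/2+\varepsilon\psi(x)y\big)\qquad\text{for }x\in I_i.
\]
The functions $\psi$, $\psi'$ and $\psi f'$ are bounded. Fix a horizontal cone field so narrow that its vectors are expanded by a constant greater than $\lambda$. For small $\varepsilon$ it is strictly invariant, which is item 9, and $\varepsilon\psi f'<\frac12$.

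For an ergodic measure on $\Lambda$, let $\chi^s$ be the Lyapunov exponent in the $y$-direction, and $\chi_1\le\chi_2$ the exponents of the quotient bundle. For $\delta_\sigma$ they are $-\kappa,-\theta,1$. For any other ergodic measure, $\chi_1=0<\chi_2$, and $\chi^s+\chi_2<0$ because $\varepsilon\psi f'<\frac12$. In all cases
\[
\chi^s<\min(0,\chi_1),\qquad \chi_1+\chi_2>0,\qquad \chi^s-\chi_1+\chi_2<0.
\]
A continuous subadditive cocycle over a compact flow, whose growth rate is negative for every ergodic measure, is uniformly negative at large times \cite{Sc}. The first inequality therefore gives uniform contraction and domination, and hence an invariant complement $E^{cu}$. The second gives expansion of area, which completes item 8. The third gives the bunching condition, which is item 10.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.D}}

If $X\in\cL_z\cap\cO_\lambda$, then $\lambda^{-k}+\lambda^{-l}>1$ by Lemma~\ref{l.window}(c). Conversely, assume this inequality. Choose $s\in(\lambda,2)$ with $s^{-k}+s^{-l}>1$, and choose $t$ with $1-s^{-k}<t<s^{-l}$.

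Replace each $x\in Z_z$ by an open arc $G_x$, as follows.
\begin{itemize}
\item If $x\ne0,\frac12$ reaches $0$ in $j$ steps, then $G_x$ has length $s^{-j}$.
\item $G_0$ has length $1$. It contains a point $c_+$, with length $1-t$ on its left and $t$ on its right.
\item $G_{1/2}$ contains a point $c_-$, with length $s^{-l}-t$ on its left and $s^{-k}-1+t$ on its right.
\end{itemize}
The two pieces of $G_0\cup G_{1/2}$ in $I_1$ have total length $s^{-l}$. Map them with slope $s$ onto $G_\alpha$, joining them at an interior point $q_1$. The piece adjacent to $c_+$ goes to the right of $q_1$. In the same way, map the two pieces in $I_2$ onto $G_\beta$, joining them at $q_2$. Map every other $G_x$ onto $G_{T_z(x)}$ with slope $s$.

Each old Markov arc is mapped affinely onto the arc between the images of its endpoints. This image contains a copy of its $T_z$-image, so the slope is at least $2$. We obtain a map $f$ with two branches as in the introduction and all slopes at least $s$. By construction, $J=\overline{G_0}$ is a trapping upper window of type $(k,l)$.

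Given $s'\in(\lambda,s)$, we can smooth $f$ to a map of Lorenz type with derivative at least $s'$. We can keep its one-sided limits on $C$ and its values on any prescribed finite set, because its mean slope between consecutive prescribed points is greater than $s'$. Keeping the endpoints of all the $G_x$, we preserve the window and the Markov partition.

The set $K(J)$ is coded by the irreducible matrix $M_z$, so the preimages of each of its points are dense in it. A larger window $J'$ would give a nonempty, compact, backward invariant proper subset $K(J')$ of $K(J)$. Hence $J$ is outermost. The family \eqref{e.family} consists of the arcs $G_x$, so the centre is $z$ by Lemma~\ref{l.centre}. Lemma~\ref{l.realize} now gives a field in $\cL_z\cap\cO_\lambda$. \qed

\subsection{Proof of Theorem~\ref{t.E}}

\emph{Item 1.} By Lemma~\ref{l.nested}, both return times of $J_j$ are at least $2^j$. A field in $\cO_\lambda$ with $N$ classes has a window $J_{N-2}$. Lemma~\ref{l.window}(c) gives $\lambda^{2^{N-2}}<2$.

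Conversely, assume this inequality. Choose $s>s'>\lambda$ with $s^{2^{N-2}}<2<(s')^{2^{N-1}}$. Use the piecewise affine construction above with $z=(0,0)$ and $t=\frac12$. After rescaling $\overline{G_0}$ to $[-1,1]$, the map on it is
\[
g_s(x)=sx-(s-1)\sgn x.
\]
It exchanges the points $\pm p$, where $p=\frac{s-1}{s+1}$. After rescaling, its second iterate on $[-p,p]$ is $g_{s^2}$. So $[-p,p]$ is a trapping window when $s^2<2$. By induction there are $N-1$ nested trapping windows.

Smooth the map with derivative at least $s'$. Keep its values on the orbits of the endpoints of these windows, and on the orbits of $q_1,q_2$ up to the last return involved. The windows persist. Lemma~\ref{l.realize} gives a field in $\cO_\lambda$ with at least $N$ classes. The upper bound and the choice of $s'$ exclude any further class.

\emph{Item 2.} For $\lambda=\sqrt2$, the inequality in Theorem~\ref{t.D} allows only the types $(1,1)$, $(2,1)$, $(3,1)$, $(1,2)$ and $(1,3)$. If $l=1$, then $\alpha=0$. The case $k=1$ gives $\beta=0$. For $\beta\in(0,1)$, the only preimage of $0$ is $1-\beta/2$. So $k=2$ gives $\beta=\frac23$. For $k=3$, the equation $T_z(\beta)=1-\beta/2$ gives $\beta=\frac25$ if $\beta<\frac12$, and $\beta\in\{\frac47,\frac67\}$ if $\beta>\frac12$. The remaining centres come from the reflection $x\mapsto-x$, which replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$.

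\emph{Item 3.} We may assume $\sqrt2\le\lambda<\varphi$. The centre $z=(0,\frac23)$ has type $(2,1)$, and $\lambda^{-2}+\lambda^{-1}>1$. So $\cL_z\cap\cO_\lambda$ is open and nonempty. Its fields satisfy $q_2\in I_2$, since $h(q_2)=\frac23$. They have only one window, because a second one would have both return times at least $3$. By Theorem~\ref{t.B}, they have a transitive upper attractor and one horseshoe.

For the arcs $(0,\frac12)$, $(\frac12,\frac23)$, $(\frac23,1)$ we find
\[
M_z=\begin{pmatrix}1&1&1\\0&0&1\\1&1&0\end{pmatrix},\qquad \det(I-M_z)=-2.
\]
For the full shift on two symbols this determinant is $-1$. By Parry and Sullivan \cite{PS}, it is an invariant of topological equivalence of suspensions of subshifts of finite type. \qed

\section{Physical measures}\label{s.physical}

We use the following result. See \cite[Theorem A and Corollary B]{Ar1} and the references given there.

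\begin{teo}\label{t.araujo}
A singular hyperbolic attracting set of a $C^2$ field $X$ carries finitely many ergodic physical measures. They are SRB measures, and their basins cover almost all of the attracting region. If $X_n\to X$ in the $C^2$ topology, every weak$^*$ accumulation point of physical measures of the $X_n$ is a convex combination of the ergodic physical measures of $X$.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{t.F}]
Let $\nu$ be an ergodic physical measure. Its conditional measures on unstable manifolds are equivalent to Lebesgue measure \cite{LY}. So $\supp\nu\cap\Sigma$ contains a curve tangent to $\cC^u$, almost every point of which is in the basin of $\nu$. Let $V_\nu$ be the forward orbit of the interior of its projection.

The basin is invariant and is saturated by stable leaves. For a $C^2$ field in $\cO_1$, the foliation $\cF^s$ is $C^1$ \cite[Section 3.2]{BBP}. Hence almost every point over $V_\nu$ lies in the basin of $\nu$, and distinct measures have disjoint open sets $V_\nu$. By Proposition~\ref{p.twins}, the measure is unique unless $X$ is a twin. Continuity away from the twins now follows from Theorem~\ref{t.araujo}.

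Let $X$ be a twin, with upper and down windows $J^+$ and $J^-$. Each $V_\nu$ meets $C$, so there are at most two ergodic physical measures. Since $J^\pm$ is invariant, there is one, $\nu_\pm$, whose support crosses $\Sigma$ only over $J^\pm$. The support of $\nu_\pm$ contains a curve transverse to $\cF^s$, so it does cross $\Sigma$ over $\interior J^\pm$. Thus $\nu_+\ne\nu_-$.

By the perturbations of Section~\ref{s.collisions}, $X$ is a $C^2$ limit of fields $X_n$ for which the continuation of $J^+$ is trapping. The support of $\nu_{X_n}$ crosses $\Sigma$ only over that continuation. Any accumulation point of these measures is a convex combination of $\nu_+$ and $\nu_-$ whose support avoids $\pi^{-1}(\interior J^-)$. So $\nu_{X_n}\to\nu_+$. Making $J^-$ trapping instead gives the limit $\nu_-$.
\end{proof}

\end{document}
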